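# Exact radio-frequency spectrum of a lightly doped bosonic Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the radio-frequency spectrum of strongly interacting lattice bosons near a Mott plateau, exactly to first order in the doping $x$. The result covers every dimension and plateau, particle and hole doping, and spin-dependent hopping and interactions. In the ground state we prove that the error is $O(x^2+xt/U+(t/U)^K)$ for every $K$, uniformly in the volume. The second peak predicted by the random phase approximation of Hazzard and Mueller is replaced by a continuum, accompanied by a sharp line only beyond a threshold that we find in closed form. For $U\to\infty$ we extend the result to all temperatures and show that a bimodal spectrum does not require a condensate.

## I. Introduction

Particles or holes added to a bosonic Mott insulator move through it as a dilute quantum gas [1]. Such regions border every Mott plateau of a trapped cloud, and radio-frequency (RF) spectroscopy, which resolves the plateaus [2], is a natural probe of them. Hazzard and Mueller [3] calculated the RF spectrum in a random phase approximation (RPA) around the Gutzwiller state. Near the insulator they found two sharp peaks, and they identified the treatment of short-range correlations as the main shortcoming of their method. Here we keep those correlations and obtain the strong-coupling spectrum with a proved error bound.

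There are two main results. (1) To first order in the doping, the ground-state spectrum is an explicit function of the lattice Green's function. It contains a continuum as wide as the band of the doped carriers. For a particle-doped unit-filling insulator on the cubic lattice with equal hopping rates $t$, a second sharp line exists only when $U_{ab}-U_{aa}<-3.96\,t$ or $U_{ab}-U_{aa}>15.96\,t$. (2) At nonzero temperature the spectrum is a Boltzmann average of two-body line shapes. At fixed resolution it is the same for all $T\ll t$, whether or not the gas is condensed.

### A. RF spectroscopy of a doped insulator

An RF photon changes the internal state of one atom from $a$ to $b$. In a Mott insulator this creates a zero-momentum magnon and gives one line. In a doped insulator the magnon can be created near an extra particle or a hole, which we call a *defect*. The two may fly apart, producing a continuum, or bind, producing a second line.

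Bimodal spectra were first obtained in special limits by Ohashi, Kitaura, and Matsumoto [4] and by Sun, Lannert, and Vishveshwara [5]. The latter proposed them as a signature of condensate order, and expected them to be smeared out in two dimensions at nonzero temperature. Inaba and Yamashita [6] later estimated line widths from sum rules. The related problem of an injected impurity has been treated by quantum Gutzwiller perturbation theory, ladder resummation, and variational states [7,8]. These methods cover much of the phase diagram, but they give no error bounds for the spectrum.

Several of our ingredients are known. Expanding a line shape in the density of perturbers is an old idea from pressure broadening, and it underlies $T$-matrix theories of Bose polarons [9]. Morera and collaborators [10] studied hole–magnon bound states on ladders and triangular lattices and proposed detecting them by spin-flip spectroscopy. Magnon polarons have been observed in doped fermionic insulators [11]. Our contribution is the line shape for an arbitrary bosonic plateau, together with a proof that it gives the spectrum of the many-body system at nonzero defect density.

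## II. Bose-Hubbard Model

### A. Model and RF spectra

Consider a periodic cubic lattice with $N_s=L^d$ sites, $L\ge4$, and coordination number $z=2d$. Write $U=U_{aa}$ and $g=U_{ab}-U_{aa}$. The mean filling is $m+sx$, where $m\ge1$ labels the plateau, $s=+1$ for particle doping, and $s=-1$ for hole doping.

Linear response involves at most one $b$ atom. We measure frequencies from the atomic-limit Mott line, which lies $g(m-1)$ above the vacuum transition. Up to a function of the total atom number, the Hamiltonian is then

$$
H=UD-\sum_{\langle ij\rangle}\big(t_aa_i^\dagger a_j+t_bb_i^\dagger b_j+\text{H.c.}\big)+g\sum_j n_j^b(n_j-m), \tag{1}
$$

where $n_j=n_j^a+n_j^b$, $t_a>0$, and $D=\frac12\sum_j(n_j-m)(n_j-m-s)$. We work at small $\epsilon=t_a/U$, with $g/t_a$ and $t_b/t_a$ fixed but arbitrary.

The RF field couples to $X=\sum_jb_j^\dagger a_j$. For initial eigenstates $|i\rangle$ with probabilities $p_i$ and no $b$ atoms, the spectrum per site is

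$$
I(\omega)=\frac1{N_s}\sum_{i,f}p_i\,|\langle f|X|i\rangle|^2\,\delta(\omega-E_f+E_i). \tag{2}
$$

We study $I[\varphi]=\int d\omega\,\varphi(\omega)I(\omega)$, where $\varphi$ is any fixed Schwartz function of $\omega/t_a$. An example is the resolution function of a Gaussian pulse.

We call the occupations $m$ and $m+s$ *allowed*. In the absence of $b$ atoms, $c_j=|m\rangle\langle m+s|_j$ removes a defect and $\eta_j=c_j^\dagger c_j$ counts it. Define

$$
\bar m=\max(m,m+s),\qquad J=\bar m\,t_a,\qquad \kappa^2=\frac{\bar m-1}{\bar m}. \tag{3}
$$

To leading order in $\epsilon$, defects are hard-core bosons with dispersion $\varepsilon_k=-J\gamma_k$, where $\gamma_k=2\sum_\alpha\cos k_\alpha$.

### B. Sum rules

In our convention the known sum rules [3,12] read

$$
\int I\,d\omega=m+sx,\qquad \int\omega I\,d\omega=g\langle n_j(n_j-m)\rangle+z(t_a-t_b)\langle a_i^\dagger a_j\rangle , \tag{4}
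$$

with $i$ and $j$ nearest neighbors. For $\epsilon\to0$, a defect of momentum $k$ therefore adds $s$ to the total weight and

$$
\lambda_k=sg(m+s)+\bar m(t_a-t_b)\gamma_k \tag{5}
$$

to the first moment. Both our solution and the RPA satisfy these constraints.

## III. Expansion in the defect density

### A. General setup and solution

First take one defect and one $b$ atom, with all occupations allowed. Put the $b$ atom at $r$ and the defect at $r+y$, and write the wave function as $e^{ik\cdot r}\phi(y)$. The matrix elements of Eq. (1) give a Hamiltonian $h_k$ for $\phi$ with the following terms, where $\hat e$ runs over the $z$ neighbors of the origin.

- The hopping is $-J$ on all bonds except those touching $y=0$, where it is $-\kappa J$.
- For a particle, the origin has energy $g-t_b\gamma_k$. The second term arises because the $b$ atom can hop and carry the defect with it.
- For a hole, the origin has energy $-g$. The $b$ atom can hop into a neighboring hole, which adds $-t_be^{ik\cdot\hat e}\phi(-\hat e)$ to $(h_k\phi)(\hat e)$.

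Acting on a defect of momentum $k$, the operator $X$ produces

$$
\phi_k(y)=e^{ik\cdot y}\sqrt{m+s\,\delta_{y,0}} .
$$

This solves the Schrödinger equation at energy $\varepsilon_k$ except near the origin. By direct substitution, $v_k=(h_k-\varepsilon_k)\phi_k$ is

$$
v_k=\begin{cases}\sqrt{m+1}\;u_k\,|0\rangle, & s=+1,\\[2pt] -g\sqrt{m-1}\,|0\rangle+\sqrt m\,(t_a-t_b)\sum_{\hat e}|\hat e\rangle, & s=-1,\end{cases} \tag{6}
$$

with $u_k=g+(t_a-t_b)\gamma_k$. In both cases $\|\phi_k\|^2=mN_s+s$ and $\langle\phi_k|v_k\rangle=\lambda_k$.

Let $M_k(E)=\langle v_k|(E-h_k)^{-1}|v_k\rangle$ and $\sigma_k(\omega)=-\pi^{-1}\operatorname{Im}M_k(\varepsilon_k+\omega+i0)$. Separating the first two Taylor terms of $\varphi$, the change in the spectrum due to one defect is

$$
\begin{aligned}
\mathcal F_k[\varphi]&\equiv\langle\phi_k|\varphi(h_k-\varepsilon_k)|\phi_k\rangle-mN_s\varphi(0)\\
&=s\varphi(0)+\lambda_k\varphi'(0)+\int d\omega\,\sigma_k(\omega)\,\frac{\varphi(\omega)-\varphi(0)-\omega\varphi'(0)}{\omega^2}.
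\end{aligned} \tag{7}
$$

To evaluate $M_k$, introduce

$$
G(E)=\frac1{N_s}\sum_k\frac1{E-\varepsilon_k},\qquad \Sigma(E)=E-\frac1{G(E)} . \tag{8}
$$

Eliminating all sites but the origin shows that $\Sigma=zJ^2G_1$. Here $G_1$ is the resolvent of the lattice with the origin removed, evaluated in the state $|1\rangle=z^{-1/2}\sum_{\hat e}|\hat e\rangle$. The weakened bonds replace $\Sigma$ by $\kappa^2\Sigma$, so for particles

$$
M_k(E)=\frac{(m+1)u_k^2}{E-g+t_b\gamma_k-\kappa^2\Sigma(E)} . \tag{9}
$$

For a hole at $k=0$ only states with full cubic symmetry contribute, and on these the exchange term is $-t_b|1\rangle\langle1|$. It changes $\Sigma$ to $\tilde\Sigma=\Sigma/[1+t_b\Sigma/(zJ^2)]$. Inverting the remaining $2\times2$ matrix on $|0\rangle,|1\rangle$ gives

$$
M_0(E)=\frac{\theta^2\tilde\Sigma}{m}+\frac{(m-1)\,(g+\theta\tilde\Sigma/m)^2}{E+g-\kappa^2\tilde\Sigma},\qquad \theta=1-\frac{t_b}{t_a}. \tag{10}
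$$

For holes at general $k$ the same elimination leaves a $(z+1)\times(z+1)$ matrix.

We can now state the many-body results.

**Ground state.** For every $K\ge1$, all sufficiently small $\epsilon$, and every $x\in[0,1]$ with $xN_s$ an integer, the ground state of Eq. (1) with $(m+sx)N_s$ atoms in state $a$ has

$$
\boxed{\,I[\varphi]=m^*\varphi(\omega^*)+x\,\mathcal F_0[\varphi]+O\big(x^2+x\epsilon+\epsilon^K\big).} \tag{11}
$$

The weight $m^*=m+O(\epsilon)$ and position $\omega^*=O(\epsilon t_a)$ of the Mott line do not depend on $x$ or $\varphi$.

**Thermal states.** Take $U\to\infty$ first, so that only allowed occupations occur. At any temperature $T>0$, the grand canonical state with defect density $x$ has

$$
\boxed{\,I[\varphi]=m\varphi(0)+x\,\frac{\sum_ke^{-\varepsilon_k/T}\mathcal F_k[\varphi]}{\sum_ke^{-\varepsilon_k/T}}+O\Big(x^{1+\nu}\ln\frac ex\Big),} \tag{12}
$$

where $\nu=\min\{\frac12,\frac2{d+2}\}$. At fixed $T$ the error is $O(x^2)$.

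The constants in Eqs. (11) and (12) depend only on $d$, $m$, $K$, $\varphi$, $g/t_a$, and $t_b/t_a$. In particular they are independent of $L$ and $T$.

Equation (11) gives the leading effect of doping whenever $\epsilon^K\ll x\ll1$ for some $K$. Away from the Mott line it reduces to

$$
I(\omega)\simeq x\,\sigma_0(\omega)/\omega^2 . \tag{13}
$$

### B. Proof of the error bounds

Over a finite time the flipped atom is sensitive only to a finite neighborhood. We make this precise and then show that the neighborhood rarely holds two defects. Set $t_a=1$, and let $C$ denote constants independent of $L$, $x$, $\epsilon$, and $T$. We may restrict every site to $n_j^b\le1$.

Let $P_j$ project onto allowed values of $n_j$. For a set of sites $Z$, put $P_Z=\prod_{j\in Z}P_j$ and $Q_Z=1-P_Z$. Let $D_Z$ and $N_Z$ be the parts of $D$ and of the atom number in $Z$. Then $D_ZP_Z=0$ and $D_Z\ge Q_Z$.

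For an operator $W_Z$ that acts on $Z$ and conserves $N_Z$, define its *size* as $\|W_Z(1+N_Z)^{-1}\|$. We use three terms.

- A *local sum* is the sum of all translates of at most $C$ such operators, each with size and diameter at most $C$.
- A *quasi-local sum* may use any number of them, provided that the sum of their sizes, weighted by any fixed power of $1+\operatorname{diam}Z$, is bounded.
- Either kind is *bounded* if this holds with operator norms in place of sizes.

#### 1. Removing virtual excitations

We use a local Schrieffer–Wolff transformation [13] with generator $\mathcal S=\sum_{l=1}^K\epsilon^l\mathcal S_l$. For $l<K$, the coefficient of $\epsilon^l$ in $H'=e^{\mathcal S}He^{-\mathcal S}$ is $[\mathcal S_{l+1},D]+W^{(l)}$. Here $W^{(0)}=H-UD$, and each $W^{(l)}$ is a local sum of Hermitian terms determined by $\mathcal S_1,\dots,\mathcal S_l$. Choose

$$
\mathcal S_{l+1}=\sum_Z\big(D_Z^{-1}Q_ZW_Z^{(l)}P_Z-\text{H.c.}\big).
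$$

This cancels the off-diagonal blocks $Q_ZW_Z^{(l)}P_Z+\text{H.c.}$ Both $\mathcal S_{l+1}$ and $[\mathcal S_{l+1},D]$ are bounded local sums, because $N_ZP_Z$ is bounded.

An $n$-fold commutator of $\mathcal S$ with one local term produces at most $C^nn!$ terms, of size at most $(C\epsilon)^n$ and diameter at most $Cn$. The commutator series therefore converges geometrically for small $\epsilon$, and

$$
H'=UD+h+V+\epsilon^K\mathcal R . \tag{14}
$$

Here $h$ is a bounded local sum of terms $P_Zh_ZP_Z$, $V$ is a local sum of terms $Q_ZV_ZQ_Z$, and $\mathcal R$ is quasi-local. In the same way,

$$
X'=e^{\mathcal S}Xe^{-\mathcal S}=Y+X_\uparrow+X_Q+\epsilon^K\mathcal R', \tag{15}
$$

where the first three are local sums of terms $P_ZX_ZP_Z$, $Q_ZX_ZP_Z$, and $X_ZQ_Z$, respectively.

Each term of $h$ and $Y$ commutes with every $P_j$ and conserves the number of defects. Up to $\epsilon$ times bounded local sums, $h$ and $Y$ equal $h^{(0)}$ and $Y^{(0)}$, the term-by-term projections of $H-UD$ and $X$. These are the operators used in Sec. III A.

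#### 2. Time evolution

From now on, averages refer to the transformed state. It is translation invariant, is stationary under $H'$, and has no $b$ atoms. Define

$$
w_j=(1+n_j)(1-P_j),\qquad q^2=\langle w_j^2\rangle,\qquad p=\max_{y\ne0}\frac{\langle\eta_0\eta_y\rangle}{|y|^2}, \tag{16}
$$

where $|y|$ is the lattice distance. Assume $q\le1$, which Step 4 will confirm.

For operators that convert one $a$ atom to $b$, set $(B,B')=N_s^{-1}\langle B^\dagger B'\rangle$, with seminorm $\|\cdot\|_\rho$. By stationarity, $\mathcal L=[H',\,\cdot\,]$ is self-adjoint for this product, and $I[\varphi]=(X',\varphi(\mathcal L)X')$.

Converting terms on disjoint sets are orthogonal, since they create the $b$ atom in different places. The sum $B$ of the translates of $B_Z$ thus obeys $\|B\|_\rho^2\le|Z|^2\langle B_Z^\dagger B_Z\rangle$. Also $(1+N_Z)Q_Z\le C|Z|\sum_{j\in Z}w_j$. For converting quasi-local sums it follows that

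$$
\|B\|_\rho\le C,\qquad\text{and}\qquad \|B\|_\rho\le Cq\quad\text{if every term has }B_ZP_Z=0. \tag{17}
$$

We first show that $X_\uparrow$ does not contribute at frequencies of order $t_a$. Call a converting local sum *raising* if its terms have the form $Q_ZB_ZP_Z$. If $B$ is raising, so is $\tilde B=\sum_ZD_Z^{-1}Q_ZB_ZP_Z$, and $[D,\tilde B]=B$.

Each term of $[h+V,\tilde B]$ is annihilated from the left by the projector $P$ of its support. By Eq. (17), this commutator is therefore a raising sum $B'$ plus $O(q)$. Hence $B=\epsilon(\mathcal L\tilde B-B')+O(q+\epsilon^K)$, and

$$
\|\varphi(\mathcal L)B\|_\rho\le\epsilon\|\mathcal L\varphi(\mathcal L)\tilde B\|_\rho+\epsilon\|\varphi(\mathcal L)B'\|_\rho+C(q+\epsilon^K).
$$

Since $\omega^n\varphi(\omega)$ is bounded for every $n$, iterating $K$ times gives $\|\varphi(\mathcal L)X_\uparrow\|_\rho\le C(q+\epsilon^K)$. The last two terms of Eq. (15) obey the same bound by Eq. (17).

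Next let $A(\tau)=e^{-ih\tau}Ye^{ih\tau}$. We use the Lieb–Robinson bound [14] in the following form. For a bounded operator $B_Z$, evolution under $h$ and evolution under only the terms of $h$ within distance $\ell$ of $Z$ differ in norm by at most $C|Z|\,\|B_Z\|e^{C|\tau|-\ell}$.

Telescoping in $\ell$ writes $A(\tau)$ as a bounded quasi-local sum, with constants polynomial in $|\tau|$. Its terms commute with $D$ and every $P_j$, and they conserve the defect number. In particular, every term of $[V,A]$ satisfies the second condition in Eq. (17). Thus

$$
\|i\partial_\tau A-\mathcal LA\|_\rho=\|[V+\epsilon^K\mathcal R,A]\|_\rho\le C(1+|\tau|)^C(q+\epsilon^K).
$$

Write $\varphi(\omega)=\int d\tau\,\hat\varphi(\tau)e^{-i\omega\tau}$. Duhamel's formula and the rapid decay of $\hat\varphi$ now give

$$
I[\varphi]=\int d\tau\,\hat\varphi(\tau)\,(Y,A(\tau))+O(q+\epsilon^K). \tag{18}
$$

Below we leave polynomial factors in $|\tau|$ implicit.

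#### 3. Reduction to one defect

On states without $b$ atoms, only overlapping terms survive in $\mathcal O=Y^\dagger A(\tau)$. It is therefore a bounded quasi-local sum of defect-conserving terms $\mathcal O_Z$.

Let $\Pi_Z$ project onto states in which all sites of $Z$ are allowed and at most one is a defect. Then $\mathcal O_Z$ commutes with $\Pi_Z$. On the range of $\Pi_Z$ it coincides with an operator

$$
o_Z+\sum_{i,j\in Z}f_Z(i,j)\,c_i^\dagger c_j ,
$$

whose coefficients are at most $2\|\mathcal O_Z\|$ in modulus. This operator also commutes with $\Pi_Z$. The two expectation values therefore differ by at most $C|Z|^2\|\mathcal O_Z\|\langle1-\Pi_Z\rangle$, and

$$
\langle1-\Pi_Z\rangle\le|Z|\,q^2+|Z|^2(\operatorname{diam}Z)^2\,p .
$$

Summing over $Z$ gives

$$
(Y,A(\tau))=o(\tau)+\sum_yF(y,\tau)\langle c_0^\dagger c_y\rangle+O(p+q^2), \tag{19}
$$

where $o$ and $F$ are independent of the state, and $\sum_y(1+|y|)^2|F(y,\tau)|\le C$.

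The replacement of $\mathcal O_Z$ is exact in the defect-free state $|\Omega\rangle$ and in the one-defect plane waves $|k\rangle$. We use these states to identify $o$ and $F$.

There is only one translation-invariant allowed state with one $b$ atom and no defects, so $Y|\Omega\rangle$ is an eigenvector of $h$. This gives $o(\tau)=m^*e^{-i\omega^*\tau}$, with $m^*=m+O(\epsilon)$ and $\omega^*=O(\epsilon)$. The plane waves give

$$
\sum_yF(y,\tau)e^{ik\cdot y}=\langle k|\mathcal O|k\rangle-\langle\Omega|\mathcal O|\Omega\rangle=\mathcal F_k[e^{-i\omega\tau}]+O(\epsilon). \tag{20}
$$

With $h^{(0)}$ and $Y^{(0)}$, the last equality is just the definition (7). By Duhamel's formula and the Lieb–Robinson bound, restoring $h$ and $Y$ changes $\mathcal O$ by $\epsilon$ times a bounded quasi-local sum of the same type. This accounts for the $O(\epsilon)$ term.

Both $p$ and $\langle c_0^\dagger c_y\rangle$ are controlled by the kinetic energy of the defects,

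$$
\mathcal E=\sum_{\alpha=1}^d\big\langle(c_0-c_{\hat e_\alpha})^\dagger(c_0-c_{\hat e_\alpha})\big\rangle .
$$

The triangle inequality along a lattice path gives $\langle(c_0-c_y)^\dagger(c_0-c_y)\rangle\le|y|^2\mathcal E$. Since $c_0^2=0$, we also have $c_0c_y=c_0(c_y-c_0)$. For a state that is real in the occupation basis, these facts imply

$$
p\le\mathcal E,\qquad 0\le\langle\eta_0\rangle-\langle c_0^\dagger c_y\rangle\le\tfrac12|y|^2\mathcal E . \tag{21}
$$

#### 4. The ground state

By the Perron–Frobenius theorem the ground state is unique, real, and translation invariant. The transformation $e^{\mathcal S}$ preserves these properties. It remains to bound $q$ and $\mathcal E$.

Let $E_h(N)$ be the lowest eigenvalue of $h$ among allowed states with $N$ defects and no $b$ atoms. In a corresponding eigenstate,

$$
N\,[E_h(N-1)-E_h(N)]\le\sum_j\langle c_j^\dagger[h,c_j]\rangle\le CN .
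$$

The first inequality is variational. The second holds because each summand is bounded and local, conserves defects, and vanishes when its support contains none. Exchanging $c_j$ and $c_j^\dagger$ gives the opposite bound, so $|E_h(N)-E_h(N-1)|\le C$.

Now measure all the $w_j$ in the transformed ground state. This leaves the average of $h$ unchanged, since $h$ commutes with them. Then reset every site that is not allowed to occupation $m$. In each outcome this changes $\langle h\rangle$ by at most $C\sum_jw_j$, and it leaves a defect number within $C\sum_jw_j$ of $xN_s$. Since $w_j\le w_j^2$,

$$
\langle h\rangle\ge E_h(xN_s)-CN_sq^2 .
$$

We also have $\langle D\rangle\ge N_sq^2/C$ and $|\langle V\rangle|\le CN_sq^2$. Every state of the given density has $|\langle\mathcal R\rangle|\le CN_s$, so the variational principle gives $\langle H'\rangle\le E_h(xN_s)+CN_s\epsilon^K$. Inserting these bounds in Eq. (14) yields $(U/C-C)q^2\le C\epsilon^K$. For small $\epsilon$ we conclude that

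$$
q^2\le C\epsilon^K,\qquad \langle h\rangle\le E_h(xN_s)+CN_s\epsilon^K,\qquad \langle\eta_0\rangle=x+O(q^2). \tag{22}
$$

Each term of $h-h^{(0)}$ has the local defect-free state as an eigenvector. Therefore

$$
\langle h\rangle/N_s=\text{const}+J\mathcal E-zJ\langle\eta_0\rangle+O\big(\epsilon(x+q^2)\big).
$$

The same formula, with the same constant, holds for the uniform superposition of all arrangements of $xN_s$ defects. That state has $\langle c_i^\dagger c_j\rangle\ge x(1-x)$, and hence $\mathcal E\le zx^2$. Using it to bound $E_h(xN_s)$ in Eq. (22), we find for the ground state

$$
\mathcal E\le zx^2+C(x\epsilon+\epsilon^K). \tag{23}
$$

Equations (18)–(23) give Eq. (11) with $\epsilon^{K/2}$ in place of $\epsilon^K$. Since $K$ is arbitrary, Eq. (11) is proved.

#### 5. Thermal states

For $U\to\infty$, Eqs. (18)–(21) hold with $q=\epsilon=0$. Let $\beta=1/T$ and

$$
\pi_\beta(y)=\frac1{N_s}\sum_ke^{-\beta(\varepsilon_k+zJ)+ik\cdot y}.
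$$

This is the transition probability of a random walk with jump rate $J$ per bond. The error in Eq. (12) is at most $C\chi$, where

$$
\chi=p+\max_{y\neq0}\,|y|^{-2}\left|\langle c_0^\dagger c_y\rangle-x\,\frac{\pi_\beta(y)}{\pi_\beta(0)}\right| .
$$

At low temperature, compare free energies with the product state $\bigotimes_j(\sqrt{1-x}\,|m\rangle+\sqrt x\,|m+s\rangle)$. It has the same density and $\mathcal E=zx^2$. By subadditivity, the entropy per site of the thermal state is at most $x\ln(e/x)$. Hence $J\mathcal E\le zJx^2+Tx\ln(e/x)$.

The Boltzmann average of $k^2$ is at most $CT$, so $1-\pi_\beta(y)/\pi_\beta(0)\le C|y|^2T$. Equation (21) then gives

$$
\chi\le C\,[x^2+Tx\ln(e/x)] . \tag{24}
$$

At higher temperature we use the world-line representation of hard-core bosons [15]. Let $\xi$ be the fugacity measured from the band bottom. Then $\langle c_0^\dagger c_y\rangle$ is the sum over $l\ge1$ of $\xi^l$ times the weight of walks from $0$ to $y$ of duration $l\beta$, wound around the imaginary-time circle. A walk that meets itself is discarded. Any other walk is multiplied by the probability that the equilibrium world lines avoid it. The average $\langle\eta_0\eta_y\rangle$ is the analogous sum over two walks, with two pairings of their endpoints.

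Dropping the avoidance conditions and using $\pi_{l\beta}(y)\le\pi_\beta(0)$, we obtain for $\xi<1$

$$
\langle c_0^\dagger c_y\rangle\le\xi\pi_\beta(y)+\frac{\xi^2\pi_\beta(0)}{1-\xi},\qquad p\le2\left[\frac{\xi\pi_\beta(0)}{1-\xi}\right]^2. \tag{25}
$$

For a lower bound keep only $l=1$. A site is occupied with probability $x$, and world lines enter it at mean rate $J\sum_{\hat e}\langle c_0^\dagger c_{\hat e}\rangle\le zJx$. A walk with $n$ jumps is therefore hit with probability at most $x(1+n+z\beta J)$. The sum of $n$ over weighted walks is $\beta J\sum_{\hat e}\pi_\beta(y+\hat e)\le z\beta J\pi_\beta(0)$. Thus, for every $\xi$,

$$
\langle c_0^\dagger c_y\rangle\ge\xi\pi_\beta(y)-x(1+2z\beta J)\,\xi\pi_\beta(0). \tag{26}
$$

Suppose that $\zeta=x(1+\beta)^{\max(1,d/2)}$ is below a small constant. Equation (26) at $y=0$ gives $\xi\pi_\beta(0)\le2x$. Since $\pi_\beta(0)\ge(1+\beta)^{-d/2}/C$, this implies $\xi\le C\zeta\le\frac12$. Equations (25) and (26) then give $p\le32x^2$ and $\langle c_0^\dagger c_y\rangle=\xi\pi_\beta(y)+O(x\zeta)$. Eliminating $\xi$ with the $y=0$ case,

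$$
\chi\le Cx\zeta . \tag{27}
$$

This is $O(x^2)$ at fixed $T$. Using Eq. (24) for $T\le x^\nu$ and Eq. (27) for $T\ge x^\nu$ proves Eq. (12) for small $x$. For other $x$ it holds after enlarging the constant.

### C. Limiting cases

We now restore $t_a$, take $L\to\infty$, and examine the leading-order spectrum.

*Relation to the RPA.* For particle doping, the two-level RPA matrix of Ref. [3] has splitting $\omega_R=g+z(J-t_b)$ and off-diagonal element $-zt_a\sqrt{m(m+1)x}$, to leading order in $x$. The RF amplitudes are $(\sqrt m,\sqrt{(m+1)x})$. For $\omega_R\neq0$, its second peak thus lies at $\omega_R$ and has weight $x(m+1)u_0^2/\omega_R^2$. This is exactly Eqs. (9) and (13) with $\Sigma=0$. Likewise, Eq. (10) with $\Sigma=0$ gives the RPA hole peak at $zJ-g$.

The RPA therefore omits the escape of the defect into the band. This is a good approximation for $|g|\gg zJ$ at fixed $t_b/t_a$. When $g$ is comparable to $t_a$, the discrepancy persists as $t_a/U\to0$.

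*Threshold for a second line.* Take $d\le3$, particle doping, and $u_0\ne0$. Inside the band, $\Sigma(E+i0)$ is continuous and has a negative imaginary part, except at $E=0$ in two dimensions. At that point and at the band edges, $|\operatorname{Im}\Sigma(E+i\delta)|/\delta$ diverges as $\delta\to0$, which excludes a pole. Hence $\sigma_0$ is a continuum filling $0<\omega<2zJ$, with no embedded line.

Outside the band, the denominator of Eq. (9) increases strictly with $E$. Expanding $G$ in lattice walks gives $zJ\,G(zJ)=1/(1-R_d)$, where $R_d$ is the return probability of the simple random walk. It follows that $\Sigma(\pm zJ)=\pm zJR_d$. A second sharp line exists if and only if

$$
\boxed{\,|g-zt_b|>zt_a\,\big[1+m(1-R_d)\big],} \tag{28}
$$

where $R_1=R_2=1$ and $R_3=0.340537\ldots$ [16].

If $E_B$ is the zero of the denominator, the line lies at $\omega_B=E_B+zJ$ and has weight

$$
\frac{x\,(m+1)u_0^2}{\omega_B^2\,[1-\kappa^2\Sigma'(E_B)]}. \tag{29}
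$$

Setting $m=1$, $d=3$, and $t_b=t_a$ gives the thresholds quoted in the Introduction. For $g=-0.025\,U$, the value quoted for $^{87}$Rb in Ref. [3], the line requires $t_a/U<0.0063$. The case $t_b=g=0$ of Ref. [5] is below threshold, so its second feature is entirely continuum.

For holes with $m\ge2$ and $t_b=t_a$, the same argument applies to Eq. (10), with $\kappa^2\tilde\Sigma(\pm zJ)=\pm zJR_d(m-1)/(m\pm R_d)$. A sharp line exists if and only if

$$
g>zJ\,\frac{m(1-R_d)}{m-R_d}\qquad\text{or}\qquad g<-zJ\,\frac{m-(m-2)R_d}{m+R_d}. \tag{30}
$$

*Shape of the continuum.* In one dimension $1/G=\sqrt{E^2-4J^2}$. For particle doping and $0<\omega<4J$,

$$
I(\omega)\simeq\frac{x\,m(m+1)^2u_0^2}{\pi\omega^2}\,\frac{\sqrt{\omega(4J-\omega)}}{[\omega-(m+1)u_0]^2+m^2\omega(4J-\omega)} . \tag{31}
$$

Away from threshold, $\sigma_0/\omega^2$ diverges near the Mott line as $\omega^{-3/2}$ for $d=1,3$ and as $[\omega\ln(J/\omega)]^{-2}$ for $d=2$. None of these is integrable. The weight moved out of the Mott line, divided by $x$, therefore diverges in the dilute limit. In the RPA this ratio stays finite for $\omega_R\ne0$.

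*Temperature and condensation.* By Eqs. (19) and (20), the Boltzmann average in Eq. (12) equals $\mathcal F_0[\varphi]+O(T/J)$. On the other hand, dropping the avoidance conditions in Step 5 bounds the zero-momentum occupation by $\xi/(1-\xi)\le1$ whenever $\zeta$ is small. In the window

$$
x^{\min(1,\,2/d)}\ll T/J\ll1 \tag{32}
$$

there is thus no condensate, yet the leading spectrum is that of the ground state, including any second line. This holds in two dimensions as well. At fixed resolution, bimodality does not diagnose long-range order.

At $T\sim J$ the second line acquires a thermal profile. For particles with $|g|>z(J+|t_b|)$, Eq. (9) has a pole at every $k$. Its frequency depends only on $\gamma_k$, with

$$
\frac{d\omega_B}{d\gamma_k}=J-\frac{t_b}{1-\kappa^2\Sigma'(E_B)} .
$$

Since $\Sigma'<0$, this is positive for $t_b<J$, which includes $t_b=t_a$. The line profile then determines the kinetic-energy distribution of the defects, and hence their temperature.

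### D. Inhomogeneous spectrum

For a trapped gas one can add the local density approximation, which our error bounds do not cover. The shape in Eq. (13) is independent of $x$. A lightly doped core inside a Mott plateau therefore contributes $\sigma_0(\omega)/\omega^2$ times its total number of defects, with no inhomogeneous broadening at leading order. Spatially resolved spectroscopy of such a core could test Eq. (28), by varying the lattice depth until the line merges with the continuum.

## IV. Conclusions and discussion

We have obtained the RF spectrum of a strongly coupled, lightly doped bosonic Mott insulator, with an error bound that survives the thermodynamic limit. Doping adds a magnon–defect continuum to the Mott line, and it adds a second sharp line only when the pair binds. The two-peak result of Hazzard and Mueller follows from neglecting a single self-energy. The proof assumes no condensate, because a low kinetic energy is enough to make the defects both locally coherent and rarely close together.

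The result has definite limits. It holds at fixed frequency resolution, so it does not determine widths or shifts that vanish with $x$; a "sharp" line is a $\delta$ function of the leading-order spectrum. It requires small $t_a/U$ and does not reach the tips of the Mott lobes. The thermal formula is proved with $U\to\infty$ taken first, and the constants in the error bounds have not been evaluated. Within this range, Eqs. (9)–(12) are exact benchmarks for approximate and numerical calculations of RF spectra.

## References

[1] M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[2] G. K. Campbell *et al.*, Science **313**, 649 (2006).

[3] K. R. A. Hazzard and E. J. Mueller, Phys. Rev. A **81**, 033404 (2010); arXiv:0907.1332.

[4] Y. Ohashi, M. Kitaura, and H. Matsumoto, Phys. Rev. A **73**, 033617 (2006).

[5] K. Sun, C. Lannert, and S. Vishveshwara, Phys. Rev. A **79**, 043422 (2009).

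[6] K. Inaba and M. Yamashita, arXiv:1507.06399.

[7] V. E. Colussi, F. Caleffi, C. Menotti, and A. Recati, Phys. Rev. Lett. **130**, 173002 (2023); R. Alhyder *et al.*, SciPost Phys. **19**, 002 (2025).

[8] R. Alhyder, A. Recati, and G. M. Bruun, arXiv:2609.35696; S. Dutta and E. J. Mueller, arXiv:1308.4876.

[9] U. Fano, Phys. Rev. **131**, 259 (1963); S. P. Rath and R. Schmidt, Phys. Rev. A **88**, 053632 (2013).

[10] I. Morera *et al.*, arXiv:2106.09600 and arXiv:2312.00768.

[11] M. L. Prichard *et al.*, arXiv:2502.06757.

[12] M. Ö. Oktel and L. S. Levitov, Phys. Rev. Lett. **83**, 6 (1999); K. R. A. Hazzard and E. J. Mueller, arXiv:0708.3657.

[13] N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. **326**, 2793 (2011).

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

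[15] J. Ginibre, Commun. Math. Phys. **10**, 140 (1968).

[16] G. Pólya, Math. Ann. **84**, 149 (1921); G. N. Watson, Q. J. Math. **10**, 266 (1939).
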